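\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Ep}{\mathcal E_p}

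\begin{document}

\title[Sato--Tate groups in positive characteristic]{Sato--Tate groups of abelian surfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sato--Tate groups of abelian surfaces over global function fields of characteristic $p$, for every prime $p$. The number of infinite groups is $30$, $34$, $32$, or $36$ according as $p\equiv 1$, $5$, $7$, or $11 \pmod{12}$; it is $38$ for $p=2$ and $36$ for $p=3$. The finite groups are characterized, in every dimension, by a condition on Schur indices. For surfaces and $p\geq 7$, the whole classification depends only on $p$ modulo $120$.
\end{abstract}

\maketitle

\section{Introduction}

The normalized Frobenius elements of a $g$-dimensional abelian variety $A$ over a global field define conjugacy classes in a compact subgroup of $\USp(2g)$, the \emph{Sato--Tate group} of $A$. Over number fields there are $3$ such groups for $g=1$ and $52$ for $g=2$ \cite{FKRS12}; for $g=3$ see \cite{FKS21}. Over function fields the distribution of the Frobenius classes is governed by a theorem of Deligne \cite[\S3.5]{Del80}, and what remains is to say which groups occur. The answer differs from that over number fields already for elliptic curves: the normalizer of $\U(1)$ disappears, while twists of supersingular curves contribute finite groups which depend on the characteristic.

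This paper solves the problem for abelian surfaces in every characteristic $p$. For $p\geq 5$, exactly $26$ of the $52$ groups of \cite{FKRS12} occur; only $22$ occur for $p=3$, and only $20$ for $p=2$. There are between $4$ and $18$ further infinite groups, and there are finite groups, which can be nonsolvable precisely when $p\not\equiv\pm1\pmod 5$.

The closest earlier result in positive characteristic that we know of is due to Arango-Pi\~neros, Bhamidipati, and Sankar \cite{ABS24}. They treat abelian varieties of dimension at most $3$ over finite fields; this is the case of constant varieties, in which the group is commutative. The Lie algebras of $\ell$-adic monodromy groups in characteristic $p$ have been studied by Zarhin (see \cite{Zar79, Zar14}), and our list of identity components is probably known to experts. Our main concern is with the component groups. The argument runs as follows.

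\begin{itemize}
\item In \S\ref{sec:background}, we define the Sato--Tate group, describe a twisting construction, and prove two necessary conditions. The construction extends the twisting of powers of elliptic curves by finite groups used in \cite[\S2.3]{FKS21} to certain infinite groups of quasi-isogenies.
\item In \S\ref{sec:classification}, we state the classification (Theorem~\ref{thm:finite} for finite groups, Theorem~\ref{thm:infinite} for infinite groups) and show that no other groups occur.
\item In \S\ref{sec:realization}, we realize all of the groups. As in \cite{FKS21}, base extension reduces this to the case of groups which are maximal among inclusions of finite index.
\item In \S\ref{sec:dependence}, we make the dependence on $p$ explicit.
\end{itemize}

The infinite groups are listed individually. For the finite groups we give a necessary and sufficient condition, but we do not tabulate or count the groups that satisfy it when $g\geq 2$. We also allow the function field to depend on the group.

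\section{Background on Sato--Tate groups}\label{sec:background}

Throughout, $p$ is a prime, a \emph{function field} is a finite extension of $\F_p(t)$, and $B$ is the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. We write $\End^0$ for $\End\otimes\,\Q$. Two compact subgroups of $\USp(2g)$ which are conjugate in $\GL_{2g}(\C)$ are conjugate in $\USp(2g)$, and we identify conjugate subgroups.

\subsection{Definition of the Sato--Tate group}

Let $k$ be a function field with separable closure $k^s$. Its Weil group $W_k$ consists of those $w\in\Gal(k^s/k)$ which act on $\overline{\F}_p$ by $x\mapsto x^{p^n}$ for an integer $n$, denoted $\deg w$. Let $A$ be a polarized abelian variety of dimension $g$ over $k$. Fix a prime $\ell\neq p$ and an embedding $\Q_\ell\to\C$, put $V=V_\ell(A)\otimes_{\Q_\ell}\C$, and let $\rho$ be the representation of $W_k$ on $V$. Then
\[
\rho^1(w)=p^{-(\deg w)/2}\rho(w)
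\]
preserves the Weil pairing.

\begin{definition}
Let $G\subseteq\Sp(V)$ be the Zariski closure of $\pm\rho^1(W_k)$. The \emph{Sato--Tate group} $\ST(A)\subseteq\USp(2g)$ is a maximal compact subgroup of $G$.
\end{definition}

Thus $G$ is obtained by adjoining the homotheties to the $\ell$-adic monodromy group and intersecting with $\Sp(V)$. Over a number field this recipe gives the usual group. Our results hold for every choice of $\ell$ and of the embedding.

Put $D=\End^0(A_{k^s})$, viewed as a subalgebra of $\End(V)$. Conjugation by $\rho(w)$ preserves $D$ and induces the Galois action on it.

\begin{proposition}\label{prop:standard}
With this notation, the following statements hold.
\begin{enumerate}
\item[(a)] The group $G$ is reductive, and $D\otimes\C=\End_{G^0}(V)$.
\item[(b)] The Zariski closure $G_{\mathrm{geo}}$ of $\rho(\ker\deg)$ has semisimple identity component.
\item[(c)] The elements $\pm\rho^1(w)$, for $w$ a Frobenius element at a place of good reduction, are Zariski dense in $G$.
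\item[(d)] Every open subgroup of $\ST(A)$ containing $-1$ equals $\ST(A_{k'})$ for some finite separable extension $k'/k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the semisimplicity and isogeny theorem of Zarhin and Mori; see \cite{Zar14}, which includes the case $p=2$. Given (a), part (b) is \cite[1.3.8--1.3.9]{Del80}. Part (c) follows from the Chebotarev density theorem, applied to the projective representation. For (d), take the fixed field of the inverse image of the given subgroup of $G/(\pm G^0)$.
\end{proof}

\subsection{Twisting}

Let $k_1/k_0$ be a cyclic extension of function fields of degree $m\geq1$, with Galois group generated by $\sigma$. Let $A_0$ be an abelian variety over $k_1$ and let $\nu\colon \sigma A_0\to A_0$ be a quasi-isogeny over $k_1$. Define $\nu_j\colon\sigma^jA_0\to A_0$ for $j\in\Z$ by $\nu_1=\nu$ and $\nu_{i+j}=\nu_i\circ\sigma^i(\nu_j)$, and put $\pi=\nu_m^{-1}\in\End^0(A_0)$.

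\begin{lemma}\label{lem:twist}
Let $\Delta$ be a subgroup of $\End^0(A_0)^\times$ containing $\pi$, such that $\nu\circ\sigma(\delta)=\delta\circ\nu$ for all $\delta\in\Delta$. Let $d\colon\Delta\to\Z$ be a surjective homomorphism with finite kernel and $d(\pi)=m$. Then there exist a finite separable extension $k/k_0$, a Galois extension $L/k$ containing $k_1$ with group $\Delta/\langle\pi\rangle$, and an abelian variety $A$ over $k$, with the following property. One may identify $V_\ell(A)$ with $V_\ell(A_0)$ in such a way that any $w\in W_k$ with image $\delta\langle\pi\rangle$ acts on $k_1$ as $\sigma^{d(\delta)}$, and on $V_\ell(A)$ by
\[
v\longmapsto \delta\,\nu_{d(\delta)}(wv).
\]
\end{lemma}

\begin{proof}
The hypothesis on $\nu$ implies that $\pi$ is central in $\Delta$, so $H=\Delta/\langle\pi\rangle$ is a finite group, and $d$ induces a map $H\to\Z/m\Z$. Embed $H$ in a symmetric group $\mathrm S_n$. Since $k_0$ is Hilbertian, it has an $\mathrm S_n$-extension $L_0$ linearly disjoint from $k_1$ \cite[Chapter~16]{FJ08}. Put $L=L_0k_1$, and let $k$ be the fixed field of the diagonal image of $H$ in $\mathrm S_n\times\Z/m\Z=\Gal(L/k_0)$.

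For $\tau=\delta\langle\pi\rangle\in H$, put $\mu_\tau=\delta\nu_{d(\delta)}\colon\tau A_0\to A_0$. This does not depend on the representative $\delta$, because $\nu_{j+m}=\pi^{-1}\nu_j$. The hypothesis on $\nu$ gives $\mu_{\tau\tau'}=\mu_\tau\circ\tau(\mu_{\tau'})$.

We now descend as in \cite[Theorem~8.2]{Rib04}. The Weil restriction of $A_{0,L}$ to $k$ becomes $\prod_{\tau\in H}\tau A_0$ over $L$. The matrix $(\#H)^{-1}(\mu_\tau^{-1}\mu_{\tau'})_{\tau,\tau'}$ is an idempotent of this product, and it is Galois invariant by the cocycle relation. Let $A$ be its image, and identify $V_\ell(A_0)$ with $V_\ell(A)$ by $v\mapsto(\mu_\tau^{-1}v)_\tau$. An element $w$ above $\tau$ then acts by $v\mapsto\mu_\tau(wv)$.
\end{proof}

\begin{example}\label{ex:constant}
Let $A_0$ be an abelian variety over $\F_{q^m}$, with $q=p^f$. Take $k_0=\F_q(t)$ and $k_1=\F_{q^m}(t)$, let $\sigma$ be the $q$-th power map on constants, and let $\nu$ be the inverse of the $q$-power Frobenius isogeny $A_0\to\sigma A_0$. Then $\pi$ is the Frobenius endomorphism of $A_0$, and $\nu\circ\sigma(\delta)=\delta\circ\nu$ holds for every endomorphism $\delta$.

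Given $\Delta$ and $d$ as in Lemma~\ref{lem:twist}, each $w\in W_k$ has a unique representative $\delta$ with $f\,d(\delta)=\deg w$. For this representative $\nu_{d(\delta)}(wv)=v$, so that $\rho(w)=\delta$.
\end{example}

\subsection{Necessary conditions}

The first condition has no counterpart over number fields. The second takes the place of the Hodge condition of \cite[Definition~3.1]{FKRS12}; its proof uses the Newton cocharacters of Serre's Frobenius tori (see \cite[\S3]{Pin98}).

\begin{lemma}\label{lem:center}
The identity component $Z$ of the center of $G^0$ is central in $G$.
\end{lemma}

\begin{proof}
The group $G/(\pm G_{\mathrm{geo}})$ has a dense cyclic subgroup, and so is commutative. Hence for $\gamma\in G$, the map $z\mapsto\gamma z\gamma^{-1}z^{-1}$ sends $Z$ into $Z\cap\pm G_{\mathrm{geo}}$. This intersection is finite by Proposition~\ref{prop:standard}(b). As $Z$ is connected, the map is trivial.
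\end{proof}

\begin{lemma}\label{lem:slopes}
If $g=2$ and $G^0\neq1$, then $G^0$ has a cocharacter whose weights on $V$ are $(a,a,-a,-a)$ or $(a,0,0,-a)$ for some $a\neq0$.
\end{lemma}

\begin{proof}
Normalized Frobenius elements are semisimple, and at places of supersingular reduction their eigenvalues are roots of unity of bounded order. By Proposition~\ref{prop:standard}(c), some place of good reduction is therefore not supersingular. Its slopes are $(0,0,1,1)$ or $(0,\frac12,\frac12,1)$. Let $T$ be the Zariski closure of the group generated by a normalized Frobenius element at this place. The character group of $T$ is the subgroup of $\overline{\Q}^\times$ generated by the eigenvalues. A multiple of a $p$-adic valuation thus defines a cocharacter of $T$, whose weights are proportional to the slopes minus $\frac12$.
\end{proof}

\section{Classification}\label{sec:classification}

In this section we state the two main theorems and prove that their conditions are necessary. Sufficiency is proved in \S\ref{sec:realization}.

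\begin{definition}
Let $\Gamma\subset\USp(2g)$ be a finite group containing $-1$. For a homomorphism $\epsilon\colon\Gamma\to\Z/2\Z$, put
\[
\Delta(\Gamma,\epsilon)=\{p^{n/2}\gamma:\ \gamma\in\Gamma,\ n\in\Z,\ n\equiv\epsilon(\gamma)\bmod 2\}\subset\GL_{2g}(\C).
\]
For an irreducible constituent $\psi$ of the representation of this group on $\C^{2g}$, let $m_\psi$ be its multiplicity and let $S_\psi$ be the $\Q$-span of its image. This is a central simple algebra over the character field of $\psi$. We call $(\Gamma,\epsilon)$ \emph{$p$-admissible} if
\begin{enumerate}
\item[(A1)] every element of $\Delta(\Gamma,\epsilon)$ has rational trace, and
\item[(A2)] for every $\psi$, the index of $S_\psi\otimes_\Q B$ divides $m_\psi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:finite}
Let $g\geq1$. A finite subgroup $\Gamma$ of $\USp(2g)$ is the Sato--Tate group of an abelian variety of dimension $g$ over a function field of characteristic $p$ if and only if $-1\in\Gamma$ and $(\Gamma,\epsilon)$ is $p$-admissible for some $\epsilon$.
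\end{theorem}

Let $\Ep$ be the set of finite subgroups of $\SU(2)$ which satisfy the condition of Theorem~\ref{thm:finite}; it is computed in Proposition~\ref{prop:elliptic}. Let $\SU(2)_2$ and $\U(1)_2$ be the diagonal copies of $\SU(2)$ and $\U(1)$ in $\SU(2)\times\SU(2)\subset\USp(4)$.

The normalizer of $\SU(2)_2$ is $(\SU(2)\times\mathrm O(2))/\{\pm1\}$. As in \cite{FKRS12}, we write $E_n$ and $J(E_n)$ for the inverse images in it of the group of rotations of order $n$ and of the dihedral group of order $2n$ in $\mathrm O(2)/\{\pm1\}$. The centralizer of $\U(1)_2$ is $\U(2)$. For a finite subgroup $H$ of $\U(2)/\U(1)_2\simeq\SO(3)$, we write $\U(1)_2[H]$ for its inverse image.

\begin{theorem}\label{thm:infinite}
The infinite Sato--Tate groups of abelian surfaces over function fields of characteristic $p$ are exactly the following:
\begin{enumerate}
\item[(a)] $\USp(4)$, $\SU(2)\times\SU(2)$ and its normalizer, $\SU(2)\times\U(1)$, and $\U(1)\times\U(1)$;
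\item[(b)] $\SU(2)\times\Gamma$ and $\U(1)\times\Gamma$, for $\Gamma\in\Ep$;
\item[(c)] $E_n$ and $J(E_n)$, for $n\in\{1,2,3,4,6\}$ with $n\neq2p$;
\item[(d)] $\U(1)_2[H]$, where $H$ is one of
\[
\mathrm C_1,\ \mathrm C_2,\ \mathrm C_3,\ \mathrm C_4,\ \mathrm C_6,\ \mathrm D_2,\ \mathrm D_3,\ \mathrm D_4,\ \mathrm D_6,\ \mathrm A_4,\ \mathrm S_4,
\]
subject to the conditions that $H$ has no element of order $2p$, and that $H\neq\mathrm A_4$ if $p=2$.
\end{enumerate}
\end{theorem}

These groups are counted in Table~\ref{tab:count}.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|}\hline
\ST(A)^0 & p\geq5 & p=3 & p=2\\\hline
\USp(4) & 1&1&1\\
\SU(2)\times\SU(2) & 2&2&2\\
\SU(2)\times\U(1) & 1&1&1\\
\U(1)\times\U(1) & 1&1&1\\
\SU(2)_2 & 10&8&8\\
\U(1)_2 & 11&9&7\\
\SU(2)\times1 & e&7&9\\
\U(1)\times1 & e&7&9\\\hline
\text{Total} & 26+2e&36&38\\\hline
\end{array}
\]
\caption{The number of infinite Sato--Tate groups with each identity component. Here $e=2,4,3,5$ for $p\equiv1,5,7,11\pmod{12}$.}\label{tab:count}
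\end{table}

\subsection{Finite groups}\label{subsec:finite}

We view $\GL_g(B)$ as a subgroup of $\GL_{2g}(\C)$ by means of an isomorphism $B\otimes\C\simeq\M_2(\C)$.

\begin{lemma}\label{lem:schur}
The pair $(\Gamma,\epsilon)$ is $p$-admissible if and only if $\Delta(\Gamma,\epsilon)$ is conjugate to a subgroup of $\GL_g(B)$.
\end{lemma}

\begin{proof}
Both conditions imply (A1), so we assume it. Galois conjugate constituents then have equal multiplicities. The $\Q$-span $R$ of $\Delta(\Gamma,\epsilon)$ is a quotient of a twisted group algebra of $\Gamma$, so it is semisimple, with one factor $S_\psi$ for each Galois orbit of constituents. A conjugate in $\GL_g(B)$ exists exactly when there is an $R\otimes B^{\mathrm{op}}$-module whose complexification is $\C^{2g}\otimes\C^2$. The simple module of $S_\psi\otimes B^{\mathrm{op}}$ has complexification $\bigoplus_{\psi'}(\psi'\otimes\C^2)^{\oplus s}$, where $\psi'$ runs over the Galois orbit of $\psi$ and $s$ is the index. As $B^{\mathrm{op}}\simeq B$, the required module exists exactly when (A2) holds.
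\end{proof}

\begin{proposition}\label{prop:finite necessary}
If $\Gamma=\ST(A)$ is finite, then $(\Gamma,\epsilon)$ is $p$-admissible for some $\epsilon$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:standard}(a), $\dim_\Q D=4g^2$. Every good fiber $A_v$ is supersingular, so its geometric endomorphism algebra is $\M_g(B)$. Specialization embeds $D$ in this algebra, compatibly with the action on Tate modules, and is an isomorphism by a dimension count. A Frobenius element at $v$ acts as the Frobenius endomorphism of $A_v$; it therefore acts by an element of $D^\times$.

The group $\rho(W_k)$ is an extension of $\Z$ by a finite group. The Frobenius elements generate a normal subgroup of finite index, which by the Chebotarev density theorem is all of $\rho(W_k)$. Thus the group $\Delta$ generated by $\rho(W_k)$ and the scalars $-1$ and $p$ lies in $D^\times\simeq\GL_g(B)$.

Each element of $\Delta$ has the form $p^{n/2}\gamma$ with $\gamma\in\Gamma$, and every $\gamma$ occurs. The parity of $n$ is determined by $\gamma$, since the scalar $\sqrt p$ does not lie in $D$. This defines $\epsilon$ with $\Delta=\Delta(\Gamma,\epsilon)$, and Lemma~\ref{lem:schur} applies.
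\end{proof}

We write $\mathrm Q_{4n}$ for the binary dihedral group of order $4n$, and $2T$, $2O$ for the binary tetrahedral and octahedral groups.

\begin{proposition}\label{prop:elliptic}
The set $\Ep$ is given by the following table.
\[
\begin{array}{|c|l|}\hline
p & \Ep\\\hline
2 & \mathrm C_2,\ \mathrm C_4,\ \mathrm C_6,\ \mathrm C_8,\ \mathrm Q_8,\ \mathrm Q_{12},\ \mathrm Q_{16},\ 2T,\ 2O\\
3 & \mathrm C_2,\ \mathrm C_4,\ \mathrm C_6,\ \mathrm C_{12},\ \mathrm Q_8,\ \mathrm Q_{12},\ \mathrm Q_{24}\\
1\bmod 12 & \mathrm C_2,\ \mathrm C_4\\
5\bmod 12 & \mathrm C_2,\ \mathrm C_4,\ \mathrm C_6,\ \mathrm Q_{12}\\
7\bmod 12 & \mathrm C_2,\ \mathrm C_4,\ \mathrm Q_8\\
11\bmod 12 & \mathrm C_2,\ \mathrm C_4,\ \mathrm C_6,\ \mathrm Q_8,\ \mathrm Q_{12}\\\hline
\end{array}
\]
\end{proposition}

\begin{proof}
Let $(\Gamma,\epsilon)$ be $p$-admissible. By Lemma~\ref{lem:schur}, $\Gamma_0=\ker\epsilon$ is a finite subgroup of $B^\times$, and it contains $-1$ by (A1). It is therefore $\mathrm C_2$; or $\mathrm C_4$, with $p\not\equiv1\pmod4$; or $\mathrm C_6$, with $p\not\equiv1\pmod3$; or $\mathrm Q_8$ or $2T$, with $p=2$; or $\mathrm Q_{12}$, with $p=3$ \cite[\S11.5]{Voi21}. An element of $\Gamma\setminus\Gamma_0$ has trace in $\sqrt p\,\Z$. Its order is thus $4$, or $8$ if $p=2$, or $12$ if $p=3$. Listing the subgroups of $\SU(2)$ which contain $\Gamma_0$ with index at most $2$ and satisfy this restriction, we obtain only groups in the table.

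Conversely, by Lemma~\ref{lem:schur} it suffices to exhibit $\Delta(\Gamma,\epsilon)\subset B^\times$ for the maximal groups in each row. For $p=2$, take the group generated by the Hurwitz units and $1+i$; this gives $2O$. For $p$ odd, an element $j$ with $j^2=-p$, together with $-1$, gives $\mathrm C_4$. If $p\equiv3\pmod4$, then $B=(-1,-p)_\Q$, and adjoining $\sqrt{-1}$ gives $\mathrm Q_8$. If $p\equiv2\pmod3$, then $B=(-3,-p)_\Q$, and adjoining $(1+\sqrt{-3})/2$ gives $\mathrm Q_{12}$. For $p=3$, adjoining $(1+j)/2$ to the group used for $\mathrm Q_8$ gives $\mathrm Q_{24}$.
\end{proof}

\subsection{The identity component}

For the rest of \S\ref{sec:classification}, we assume that $g=2$ and that $G^0\neq1$.

\begin{proposition}
The group $\ST(A)^0$ is one of the eight groups in Table~\ref{tab:count}.
\end{proposition}

\begin{proof}
The other nontrivial closed connected subgroups of $\USp(4)$ are $\U(2)$, the group $\SU(2)$ acting by the symmetric cube, and circles with weights $\pm a,\pm b$ where $0<a<b$. Lemma~\ref{lem:slopes} excludes all but $\U(2)$.

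Suppose then that $G^0=\GL(W)$ with $V=W\oplus W^\vee$. After a finite extension of $k$, we may assume that $G=G^0$. We have $D\otimes\C=\C\times\C$, and the Rosati involution exchanges the two factors. By positivity, $D$ is an imaginary quadratic field $K$. Let $v$ be a place of good reduction with residue field $\F_q$, and let $\alpha_1,\alpha_2$ be the eigenvalues of Frobenius on $W$. The $K$-linear determinant $\beta=\alpha_1\alpha_2$ is an integer of $K$ with $\beta\overline\beta=q^2$. We claim that $\beta/q$ or $\alpha_1/\alpha_2$ is a root of unity. By Kronecker's theorem, we need only show that one of them is a unit at all places above $p$.

If $p$ does not split in $K$, then $\beta/q$ is such a unit. If $p$ splits, then $A_v[p^\infty]$ is isogenous to a product of two mutually dual $p$-divisible groups of height $2$, one for each prime of $K$ above $p$. If both have dimension $1$, then $\beta$ has the valuation of $q$ at both primes. Otherwise one is \'etale and the other is multiplicative, and $\alpha_1,\alpha_2$ have equal valuations at every place above $p$. This proves the claim.

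The roots of unity in question have bounded order. The normalized Frobenius elements therefore lie in a proper closed subset of $\GL(W)$, contrary to Proposition~\ref{prop:standard}(c).
\end{proof}

\subsection{Extensions}

We now bound the group of components for each identity component.

\subsubsection{Groups of rank two}
The group $\USp(4)$ has no proper extension, and $\SU(2)\times\SU(2)$ has index $2$ in its normalizer. Each of $\SU(2)\times\U(1)$ and $\U(1)\times\U(1)$ is the centralizer of its own central torus, so in these two cases $\ST(A)$ is connected by Lemma~\ref{lem:center}. This gives Theorem~\ref{thm:infinite}(a).

\subsubsection{The groups $\SU(2)\times1$ and $\U(1)\times1$}
The first group has normalizer $\SU(2)\times\SU(2)$, and the second has centralizer $\U(1)\times\SU(2)$. Using Lemma~\ref{lem:center} in the second case, we get $\ST(A)=\ST(A)^0\times\Gamma$ for a finite subgroup $\Gamma$ of $\SU(2)$.

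The algebra $D\otimes\C$ has exactly one noncommutative simple factor, namely $\End(V^{G^0})$. The corresponding central idempotent therefore belongs to $D$ and is Galois invariant. It cuts out an elliptic curve over $k$ with Sato--Tate group $\Gamma$, so $\Gamma\in\Ep$ by Proposition~\ref{prop:finite necessary}. This gives Theorem~\ref{thm:infinite}(b).

\subsubsection{The diagonal groups}
Put $H=G/G^0$. If $\ST(A)^0=\SU(2)_2$, then $D$ is a quaternion algebra over $\Q$, on which $H\subset\mathrm O(2)/\{\pm1\}$ acts faithfully. A rotation of order $n$ in $H$ acts on the elements of trace zero with eigenvalues $1,\xi,\xi^{-1}$, where $\xi$ is a primitive $n$-th root of unity. Hence $\xi+\xi^{-1}\in\Q$ and $n\in\{1,2,3,4,6\}$.

If $\ST(A)^0=\U(1)_2$, then $H\subset\SO(3)$ by Lemma~\ref{lem:center}. Here $D\otimes\C=\M_2(\C)^2$, and the Rosati involution exchanges the factors. So $D$ is a quaternion algebra over an imaginary quadratic field $K$, and $H$ acts on it faithfully and $K$-linearly. For an element of order $n$ we get in the same way $\xi+\xi^{-1}\in K\cap\R=\Q$. Thus $H$ is one of the eleven groups in Theorem~\ref{thm:infinite}(d).

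The following lemma supplies the remaining conditions in (c) and (d).

\begin{lemma}
In both diagonal cases, $H$ contains no rotation of order $2p$. If $p=2$ and $\ST(A)^0=\U(1)_2$, then $H\neq\mathrm A_4$.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $p\in\{2,3\}$. The elements of the component of $G$ defined by a rotation of order $2p$ have eigenvalues $z^{\pm1}\zeta^{\pm1}$, where $\xi=\zeta^2$ has order $2p$ and $z$ ranges over $\C^\times$. By Proposition~\ref{prop:standard}(c), this component contains a normalized Frobenius element at a place which is not supersingular. There are then two slopes, each of multiplicity $2$, so the reduction is ordinary, and its two $p$-adic unit eigenvalues $u_1,u_2$ have ratio $\xi^{\pm1}$. Consequently
\[
\frac{(u_1+u_2)^2}{u_1u_2}=2+\xi+\xi^{-1}=p.
\]
By Hensel's lemma, $u_1+u_2\in\Z_p$ and $u_1u_2\in\Z_p^\times$. The left side thus has even valuation, which is a contradiction.

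For the second assertion, choose an ordinary fiber in the same way. The action of $D$ on its \'etale $2$-adic Tate module is a unital homomorphism $D\otimes\Q_2\to\M_2(\Q_2)$. It follows that $K$ has a place $\mathfrak p$ with $K_{\mathfrak p}=\Q_2$ and $D_{\mathfrak p}\simeq\M_2(\Q_2)$, so that $H\subset\PGL_2(\Q_2)$. If $H=\mathrm A_4$, then it acts on the matrices of trace zero by its absolutely irreducible representation of degree $3$. The determinant form on these matrices is then equivalent to a multiple of $x^2+y^2+z^2$. This is impossible, because the former is isotropic over $\Q_2$ and the latter is not.
\end{proof}

\section{Realization}\label{sec:realization}

We now complete the proofs of Theorems~\ref{thm:finite} and~\ref{thm:infinite}. By Proposition~\ref{prop:standard}(d), once a group has been realized, so have its open subgroups containing $-1$.

\subsection{Finite groups}

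Let $(\Gamma,\epsilon)$ be $p$-admissible. Choose an elliptic curve over $\F_p$ with Frobenius trace $0$ \cite[Theorem~4.1]{Wat69}, and let $A_0$ be its $g$-th power over $\F_{p^2}$. Then $A_0$ has Frobenius endomorphism $\pi=-p$, and $\End^0(A_0)=\M_g(B)$. By Lemma~\ref{lem:schur}, we may regard $\Delta=\Delta(\Gamma,\epsilon)$ as a subgroup of $\End^0(A_0)^\times$. It contains $\pi$, since $\epsilon(-1)=0$ by (A1).

If $\epsilon$ is nontrivial, apply Example~\ref{ex:constant} with $q=p$, $m=2$, and $d(p^{n/2}\gamma)=n$. If $\epsilon$ is trivial, apply it with $q=p^2$, $m=1$, and $d(p^{n/2}\gamma)=n/2$. In both cases $\rho(w)=p^{(\deg w)/2}\gamma$ with $\gamma\in\Gamma$. Since $W_k$ surjects onto $\Delta/\langle\pi\rangle$, every $\gamma$ occurs up to sign. Thus $\ST(A)=\Gamma$, and Theorem~\ref{thm:finite} is proved.

\subsection{The generic case and products}

In every characteristic there is a one-parameter family of curves of genus $2$ with geometric monodromy group $\Sp_4$ \cite[\S\S10.1--10.2]{KS99}. Its Jacobian realizes $\USp(4)$.

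An elliptic curve with nonconstant $j$-invariant has potentially multiplicative reduction somewhere. Its group $G$ is then a reductive subgroup of $\SL_2$ containing a nontrivial unipotent element, so its Sato--Tate group is $\SU(2)$. A constant ordinary elliptic curve has Sato--Tate group $\U(1)$. The product of two curves of these two kinds realizes $\SU(2)\times\U(1)$. The product of either kind with a curve realizing $\Gamma\in\Ep$ realizes the groups in Theorem~\ref{thm:infinite}(b).

Next take two constant ordinary curves with different endomorphism algebras. The identity component for their product is a subtorus of $\U(1)\times\U(1)$ which surjects onto both factors. If it were a circle, it would be conjugate to $\U(1)_2$ by Lemma~\ref{lem:slopes}, and the curves would be geometrically isogenous by Proposition~\ref{prop:standard}(a). So we obtain $\U(1)\times\U(1)$.

Finally, let $E$ be an elliptic curve over $\F_p(t)$ with $j$-invariant $t$, and let $A$ be its Weil restriction to $\F_p(t+t^{-1})$. At $t=\infty$, the curve $E$ has potentially multiplicative reduction while its conjugate has potentially good reduction. Hence $\ST(A)^0=\SU(2)\times\SU(2)$. As Galois exchanges the two factors, $\ST(A)$ is the full normalizer.

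\subsection{The diagonal group $\SU(2)_2$}

It suffices to realize $J(E_{2r})$ for $r\in\{2,3\}$ with $r\neq p$, and to realize $J(E_3)$ for $p=3$. Put $\Lambda_2=\Z[i]$ and $\Lambda_3=\Z[\zeta_3]$. Let $N_r\subset\GL(\Lambda_r)=\GL_2(\Z)$ be the isometry group of $\Lambda_r$; it is dihedral of order $4r$.

Put $k_1=\F_{p^2}(t)$. Define an elliptic curve $E$ over $k_1$ and an $\F_{p^2}$-linear involution $\sigma$ of $k_1$ by
\[
\begin{array}{lll}
r=2: & y^2=x^3+4x^2+2(1+t)x, & \sigma(t)=-t,\\
r=3: & y^2+3xy+ty=x^3, & \sigma(t)=1-t,
\end{array}
\]
and let $k_0$ be the fixed field of $\sigma$. The $j$-invariant of $E$ is nonconstant, and the point $(0,0)$ has order $r$.

The quotient $E'=E/\langle(0,0)\rangle$ is isomorphic to $\sigma E$ over $k_1$. Indeed, for $r=2$ it is $y^2=x^3-8x^2+8(1-t)x$, the twist of $\sigma E$ by $-2$, which is a square in $\F_{p^2}$. For $r=3$, V\'elu's formulas over $\Q(t)$ give
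\[
c_4(E')=81(1+8t)=9\,c_4(\sigma E),\qquad c_6(E')=-729(1-20t-8t^2)=-27\,c_6(\sigma E).
\]
So the two curves are isomorphic over $\Q(\zeta_3)(t)$. The isomorphism extends over the normal ring $\Z[\zeta_3,t,1/(3t(1-t))]$, and may be reduced modulo any prime not above $3$.

We thus have an isogeny $\nu\colon\sigma E\to E$ of degree $r$ over $k_1$. Since $\End(E)=\Z$, we have $\pi=\nu_2^{-1}=\pm1/r$. Put $A_0=E\otimes\Lambda_r\simeq E^2$, with $\nu$ acting on the first factor. Define $u\in\GL(\Lambda_r\otimes\Q)$ by
\[
u(z)=\overline z/(1+i)\quad(r=2),\qquad u(z)=\overline z/\sqrt{-3}\quad(r=3).
\]
Then $u^2=1/r$, and $\sqrt r\,u$ is a reflection which together with $N_r$ generates a dihedral group $N_r'$ of order $8r$. Apply Lemma~\ref{lem:twist} to $\Delta=\langle N_r,u\rangle$, with $d(N_r)=0$ and $d(u)=1$. If $w$ has image $\delta\langle\pi\rangle$ and $j=d(\delta)$, then
\[
\rho^1(w)=\bigl(r^{-j/2}p^{-(\deg w)/2}\,\nu_j\circ w\bigr)\otimes\bigl(r^{j/2}\delta\bigr).
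\]
The first factor has determinant $1$ on $V_\ell(E)\otimes\C$. The second lies in $N_r'$, and every element of $N_r'$ occurs up to sign. Since $A_L$ is isogenous to $E_L^2$, we have $\ST(A)^0=\SU(2)_2$. Therefore $\ST(A)=J(E_{2r})$.

For $J(E_3)$, take any Galois extension of function fields with group $N_3$, and any elliptic curve $E$ with nonconstant $j$-invariant over the base. The twist of $E\otimes\Lambda_3$ by the resulting homomorphism to $\GL(\Lambda_3)$ has Sato--Tate group $J(E_3)$, in every characteristic.

\subsection{The diagonal group $\U(1)_2$}

It suffices to realize $H=\mathrm S_4$ for $p\neq2$ and $H=\mathrm D_6$ for $p\neq3$. Put $r=2$ in the first case and $r=3$ in the second. We choose the field of complex multiplication in terms of $p$: let $x$ satisfy
\[
x^2-rx+rp=0,
\]
and put $K=\Q(x)$ and $\pi=x^2/r=x-p$. The field $K$ is imaginary quadratic, and $r$ ramifies in it because the equation is Eisenstein at $r$. The element $\pi$ has norm $p^2$, and its trace $r-2p$ is prime to $p$. By \cite[Theorem~4.1]{Wat69}, it is the Frobenius endomorphism of an ordinary elliptic curve $E$ over $\F_{p^2}$. Put $A_0=E^2$, so that $\End^0(A_0)=\M_2(K)$.

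We specify a finite subgroup $N$ of $\GL_2(K)$ and an element $u$ normalizing it, with $u^2/r\in N$.
\begin{itemize}
\item For $r=2$, the field $K$ splits $(-1,-1)_\Q$, so this algebra embeds in $\M_2(K)$. Let $N$ be the group of Hurwitz units and let $u=1+i$. The image of $\langle N,u\rangle$ in $\PGL_2(K)$ is $\mathrm S_4$.
\item For $r=3$, let $N=N_3\subset\GL_2(\Z)$ and let $u$ be multiplication by $\sqrt{-3}$ on $\Lambda_3$. The image of $\langle N,u\rangle$ in $\PGL_2(K)$ is $\mathrm D_6$.
\end{itemize}

Put $h=(x/r)u$, so that $h^2=\pi\cdot(u^2/r)$. The group $\Delta=\langle N,h\rangle$ contains $\pi$, and the homomorphism $d$ defined by $d(N)=0$ and $d(h)=1$ satisfies $d(\pi)=2$. Apply Example~\ref{ex:constant} with $q=p$ and $m=2$. The resulting surface $A$ becomes isogenous to $E^2$ over $L$, so $\ST(A)^0=\U(1)_2$. Its group of components is the image of $\Delta$ in $\PGL_2(K)$, which is $H$. This completes the proof of Theorem~\ref{thm:infinite}.

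\section{Dependence on the characteristic}\label{sec:dependence}

When $p$ does not divide $\#\Gamma$, admissibility reduces to congruence conditions. For a character $\theta$ of a finite group of order prime to $p$, let $f(\theta)$ be the least positive integer $f$ such that $\theta(\gamma^{p^f})=\theta(\gamma)$ for all $\gamma$. This is the degree over $\Q_p$ of the field $\Q_p(\theta)$.

\begin{proposition}\label{prop:tame}
Let $\Gamma\subset\USp(2g)$ be a finite group containing $-1$, with character $\chi$ and order prime to $p$. Let $\epsilon\colon\Gamma\to\Z/2\Z$ be a homomorphism with kernel $\Gamma_0$. Then $(\Gamma,\epsilon)$ is $p$-admissible if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] The character $\chi$ is rational and vanishes outside $\Gamma_0$.
\item[(ii)] For each prime $l$ dividing $\#\Gamma$, the representation of $\Delta(\Gamma,\epsilon)$ can be realized over $\Q_l$.
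\item[(iii)] Let $\theta$ be an irreducible constituent of $\chi$ of odd multiplicity. If $\epsilon$ is trivial, then $f(\theta)$ is even. If $\epsilon$ is nontrivial and $\theta$ is induced from a character $\theta_0$ of $\Gamma_0$, then $f(\theta)$ is odd exactly when $f(\theta_0)\neq f(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The values of $\chi$ lie in a field unramified at $p$, which does not contain $\sqrt p$. Hence (A1) is equivalent to (i). The index of a central simple algebra over a number field is the least common multiple of its local indices, so (A2) can be checked above each place of $\Q$ separately.

Above $\infty$ it holds because $\Delta(\Gamma,\epsilon)\subset\R^\times\USp(2g)$ is a group of quaternionic matrices. Above a prime $l\neq p$, the algebra $B$ splits, and (A2) says that the representation can be realized over $\Q_l$. If $l\nmid\#\Gamma$, this is automatic: the twisted group algebra of $\Gamma$ over $\Z_l$, whose cocycle has values in $\{1,p\}$, is separable, and so is a product of matrix algebras over unramified extensions of $\Z_l$.

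It remains to work above $p$. Let $S$ be the central simple algebra over a finite extension of $\Q_p$ attached to the constituent of $\Delta(\Gamma,\epsilon)$ which corresponds to $\theta$. The simple factors of $\Q_p[\Gamma]$ and $\Q_p[\Gamma_0]$ are split, and a finite extension of $\Q_p$ splits $B$ exactly when its degree is even. There are three cases.
\begin{itemize}
\item If $\epsilon$ is trivial, then $S$ is split with center $\Q_p(\theta)$. The index of $S\otimes B$ is $1$ or $2$ according as $f(\theta)$ is even or odd.
\item If $\epsilon$ is nontrivial and $\theta|_{\Gamma_0}$ is irreducible, then $S$ is again split. Since $\theta$ does not vanish identically outside $\Gamma_0$, the center of $S$ has ramification index $2$. So $S\otimes B$ is split.
\item If $\theta$ is induced from $\theta_0$, then $S$ has center $F=\Q_p(\theta)$. Multiplying the elements outside $\Gamma_0$ by $\sqrt p$ changes the Brauer class by that of the cyclic algebra $(\Q_p(\theta_0)/F,\,p)$. As $\Q_p(\theta_0)$ is unramified, $S$ has index $2$ if $f(\theta_0)\neq f(\theta)$ and index $1$ otherwise.
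\end{itemize}
In each case the index of $S\otimes B$ is at most $2$, and it is $1$ exactly under the condition stated in (iii).
\end{proof}

\begin{corollary}
For $p\geq7$, the set of Sato--Tate groups of abelian surfaces over function fields of characteristic $p$ depends only on $p$ modulo $120$.
\end{corollary}

\begin{proof}
The infinite groups depend only on $p$ modulo $12$. Let $(\Gamma,\epsilon)$ be $p$-admissible with $g=2$. An element of $\Gamma$ of odd prime order lies in $\ker\epsilon$, and so has a rational characteristic polynomial of degree $4$. Thus no prime larger than $5$ divides $\#\Gamma$, and Proposition~\ref{prop:tame} applies. By (i), every element of $\Gamma$ has a rational characteristic polynomial, so the exponent of $\Gamma$ divides $120$. Condition (iii) therefore depends only on $p$ modulo $120$. Condition (ii) depends only on the class of $p$ in $\Q_l^\times/(\Q_l^\times)^2$ for $l=2,3,5$, as one sees by rescaling the elements outside $\ker\epsilon$. These classes are also determined by $p$ modulo $120$.
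\end{proof}

\begin{corollary}
There is an abelian surface over a function field of characteristic $p$ whose Sato--Tate group has a nonsolvable group of components if and only if $p\not\equiv\pm1\pmod5$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the binary icosahedral group, acting by the sum of its two irreducible representations of degree $2$, and let $\epsilon$ be trivial. Then $S_\psi$ is the quaternion algebra over $\Q(\sqrt5)$ ramified exactly at the two real places. It is isomorphic to $B\otimes\Q(\sqrt5)$ whenever $p$ does not split in $\Q(\sqrt5)$. In that case $\Gamma$ occurs by Theorem~\ref{thm:finite}.

Suppose now that $p\equiv\pm1\pmod5$, so that $p\geq11$. The groups in Theorem~\ref{thm:infinite} have solvable groups of components. If a nonsolvable finite group occurs, then so does $\Gamma=\pm\Gamma'$ for some nontrivial perfect group $\Gamma'$, and for this group $\epsilon$ must be trivial. Its character $\chi$ is rational, and so is reducible by Proposition~\ref{prop:tame}(iii). Being symplectic of degree $4$, it has constituents of degree at most $2$. The only nontrivial finite perfect subgroup of $\GL_2(\C)$ is the binary icosahedral group, so some constituent $\theta$ has degree $2$ and character field $\Q(\sqrt5)$. Its Galois conjugate also occurs, so $\theta$ has multiplicity $1$. But $f(\theta)=1$, which contradicts Proposition~\ref{prop:tame}(iii).
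\end{proof}

\begin{thebibliography}{FKRS12}

\bibitem[ABS24]{ABS24}
S. Arango-Pi\~neros, D. Bhamidipati, and S. Sankar, Frobenius distributions of low dimensional abelian varieties over finite fields, \textit{Int. Math. Res. Not.} (2024); arXiv:2306.02237.

\bibitem[Del80]{Del80}
P. Deligne, La conjecture de Weil. II, \textit{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[FKRS12]{FKRS12}
F. Fit\'e, K.S. Kedlaya, V. Rotger, and A.V. Sutherland, Sato--Tate distributions and Galois endomorphism modules in genus $2$, \textit{Compos. Math.} \textbf{148} (2012), 1390--1442.

\bibitem[FKS21]{FKS21}
F. Fit\'e, K.S. Kedlaya, and A.V. Sutherland, Sato--Tate groups of abelian threefolds: a preview of the classification, in \textit{Arithmetic, Geometry, Cryptography and Coding Theory}, Contemp. Math. 770, Amer. Math. Soc., 2021, 103--129.

\bibitem[FJ08]{FJ08}
M.D. Fried and M. Jarden, \textit{Field Arithmetic}, third edition, Springer, 2008.

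\bibitem[KS99]{KS99}
N.M. Katz and P. Sarnak, \textit{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[Pin98]{Pin98}
R. Pink, $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture, \textit{J. Reine Angew. Math.} \textbf{495} (1998), 187--237.

\bibitem[Rib04]{Rib04}
K.A. Ribet, Abelian varieties over $\Q$ and modular forms, in \textit{Modular Curves and Abelian Varieties}, Progr. Math. 224, Birkh\"auser, 2004, 241--261.

\bibitem[Voi21]{Voi21}
J. Voight, \textit{Quaternion Algebras}, Grad. Texts in Math. 288, Springer, 2021.

\bibitem[Wat69]{Wat69}
W.C. Waterhouse, Abelian varieties over finite fields, \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{2} (1969), 521--560.

\bibitem[Zar79]{Zar79}
Yu.G. Zarhin, Abelian varieties, $\ell$-adic representations and Lie algebras. Rank independence on $\ell$, \textit{Invent. Math.} \textbf{55} (1979), 165--176.

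\bibitem[Zar14]{Zar14}
Yu.G. Zarhin, Abelian varieties over fields of finite characteristic, \textit{Cent. Eur. J. Math.} \textbf{12} (2014), 659--674.

\end{thebibliography}

\end{document}
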